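# Convex relaxation for noisy tensor completion: optimal rates at every condition number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an $n\times n\times n$ tensor of low multilinear rank from about $n^{3/2}$ noisy entries. Assuming uniform sampling and incoherence, we show that a semidefinite program of polynomial size has error proportional to the noise level. The guarantee involves no condition number, orthogonality or minimum signal strength, and the regularization parameter depends only on $n$. When the signal exceeds the conjectured computational threshold, up to rank and logarithmic factors, one debiasing step attains the minimax rate up to an absolute constant. The analysis shows that the convex solution is close to a deterministic shrinkage of the true tensor.

## 1 Introduction

Tensor completion asks for the missing entries of a multiway array of low rank. The survey [AXY24] describes its applications and history. We consider the noisy problem for tensors of order three. Let $T^\star\in\mathbb R^{n\times n\times n}$ have multilinear (Tucker) rank at most $r$ in each mode. We observe

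$$M_{ijk}=T^\star_{ijk}+E_{ijk},\qquad (i,j,k)\in\Omega, \tag{1}$$

where each index is sampled with probability $p$ and the noise has variance $\sigma^2$. Efficient algorithms are believed to need about $n^{3/2}$ observations [BM16].

For well-conditioned matrices, nuclear norm regularization has minimax-optimal error proportional to $\sigma$ [CCFMY20]. The theory for tensors at sample size $n^{3/2}$ is less complete. Statistical bounds for convex relaxations scale with the size of the entries of $T^\star$, even when the noise is far smaller. Nonconvex methods can have error proportional to $\sigma$, but they need a strong signal, and their sample size grows with the condition number $\kappa$. This leaves the following question.

*Can convex relaxation complete an arbitrary incoherent low-rank tensor from about $n^{3/2}$ noisy entries, with optimal error and no dependence on the condition number?*

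Our penalty is built from the degree-four sum-of-squares relaxation of the tensor nuclear norm in [PS17]. Writing $X_{(1)}$ for the $n\times n^2$ unfolding along the first mode, set

$$N_1(X)=\min\left\{\frac{\operatorname{tr}\Phi+\operatorname{tr}\Psi}{2}:\ \begin{bmatrix}\Phi&X_{(1)}\\X_{(1)}^\top&\Psi\end{bmatrix}\succeq0,\quad \Psi_{jk,j'k'}=\Psi_{jk',j'k}\ \text{ for all } j,k,j',k'\right\}. \tag{2}$$

Define $N_2,N_3$ by permuting the modes, and let $N=N_1+N_2+N_3$. We study the semidefinite program

$$\hat T\in\operatorname*{argmin}_X\ \|\mathcal P_\Omega(X-M)\|_{\mathrm F}+\lambda N(X), \tag{3}$$

where $\mathcal P_\Omega$ sets the unobserved entries to zero.

**Our contributions.** Theorem 1 shows that (3) has Frobenius error $O(r\sigma n^{3/4}\log^{1/4}n/\sqrt p)$ at every noise level. Theorem 2 shows that a debiased version has the minimax error $O(\sigma\sqrt{nr/p})$ once the nonzero singular values of $T^\star$ exceed a constant multiple of the first bound. Neither theorem involves $\kappa$, and neither estimator needs $\sigma$, $p$, $r$ or the incoherence parameter.

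Two earlier results are closest to ours. Foster and Risteski [FR19] obtain a rate of order $n^{3/4}/\sqrt p$ for a sum-of-squares estimator. They need orthogonal components, and their error scales with a bound on the entries. Xia, Yuan and Zhang [XYZ21] treat general Tucker tensors by a spectral method. Their guarantee depends on $\kappa$ and scales with $\max\{\sigma,\|T^\star\|_\infty\}$, so it is suboptimal for small noise, as noted in [AXY24]. Section 2 compares these and the nonconvex results in detail.

The proof has three main ingredients.

1. We compare $\hat T$ with a deterministic shrinkage of $T^\star$. This separates the bias of order $n^{3/4}$ from the fluctuation of order $n^{1/2}$.
2. We enlarge the true subspaces by a few directions determined by the noise. This rules out errors that are large but nearly invisible on $\Omega$.
3. The orthogonal invariance of $N$ gives a stationarity equation, which yields the optimal dependence on $r$ after debiasing.

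**Notation.** A tensor is also viewed as a trilinear form $X(x,y,z)$. Its spectral norm $\|X\|$ is the maximum of this form over unit vectors, and $\|X\|_\infty$ is its largest absolute entry. A *slice* fixes one index and a *fiber* fixes two. For matrices and linear maps, $\|\cdot\|$ is the operator norm and $\|\cdot\|_*$ the nuclear norm. For a projection $P$, write $P^\perp=I-P$. Let $\|A\|_\diamond$ be the largest of the three norms of $A$ dual to $N_1,N_2,N_3$.

We write $f\lesssim g$ if $f\le Cg$. We write $f\lessapprox g$, or $f=\tilde O(g)$, if $f\le(\mu r\log n)^Cg$. In both cases $C$ is an absolute constant, and $\mu$ is defined below.

## 2 Main results

We make three standard assumptions.

**Assumption 1.** The indices are included in $\Omega$ independently, each with probability $p$.

**Assumption 2.** The entries of $E$ are independent of each other and of $\Omega$. They have mean zero, variance $\sigma^2>0$ and sub-Gaussian norm $O(\sigma)$.

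**Assumption 3.** For $a=1,2,3$, the column space $U_a$ of $T^\star_{(a)}$ has dimension $r_a$ with $1\le r_a\le r$. Its orthogonal projection $P_a$ satisfies $\max_i\|P_ae_i\|_2^2\le\mu r/n$, where $\mu\ge1$.

Let $\Pi=P_1\otimes P_2\otimes P_3$, and set

$$\Lambda=\frac{\sigma n^{3/4}\log^{1/4}n}{\sqrt p}.$$

**Theorem 1.** *There are positive absolute constants $c_0,C_\lambda,C_{\rm sample}$ with the following property. Let Assumptions 1–3 hold, and suppose that*

$$n^3p\ge C_{\rm sample}\,\mu^2r^2n^{3/2}\log^4n,\qquad \mu r\le n^{c_0}. \tag{4}$$

*Take $\lambda=C_\lambda n^{-3/4}\log^{1/4}n$. Then with probability $1-O(n^{-10})$, every minimizer of (3) satisfies*

$$\|\hat T-T^\star\|_{\mathrm F}\lesssim r\Lambda,\qquad \|\hat T-T^\star\|\lesssim\Lambda,\qquad \|\hat T-\Pi\hat T\|_{\mathrm F}\lesssim r\sigma\sqrt{n/p}.$$

By the last bound, the error of order $n^{3/4}$ lies in a space of dimension at most $r^3$. We remove it as follows. Let $R=\mathcal P_\Omega(M-\hat T)$ and $\hat p=|\Omega|/n^3$. Let $\hat P_a$ project onto the left singular vectors of $\hat T_{(a)}$ whose singular values are at least $\lambda\|R\|_{\mathrm F}/\hat p$. Define

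$$T^{\rm d}=\hat\Pi\big(\hat T+R/\hat p\big),\qquad \hat\Pi=\hat P_1\otimes\hat P_2\otimes\hat P_3. \tag{5}$$

Let $\sigma_{\min}$ be the smallest nonzero singular value among the three unfoldings of $T^\star$.

**Theorem 2.** *In the setting of Theorem 1, the following hold with probability $1-O(n^{-10})$. First, $\|T^{\rm d}-T^\star\|_{\mathrm F}\lesssim r\Lambda$. Second, if $\sigma_{\min}\ge C_{\rm snr}\,r\Lambda$ for a large absolute constant $C_{\rm snr}$, then $\hat P_a$ has rank $r_a$ for each $a$, and*

$$\|T^{\rm d}-T^\star\|_{\mathrm F}\lesssim\sigma\sqrt{nr/p}. \tag{6}$$

We comment on four aspects of these results.

**Minimax optimality.** The rate (6) cannot be improved for Gaussian noise. Take orthonormal $u_1,\dots,u_r$ with entries bounded by $\sqrt{2/n}$, and consider

$$\sum_{l=1}^r(\beta u_l+h_l)\otimes u_l\otimes u_l,\qquad h_l\in\{\pm\sigma/(2\sqrt p)\}^n.$$

For large $\beta$ these tensors have $\mu\le3$ and meet the signal condition. The $nr$ signs act in orthogonal directions. Changing one sign moves the tensor by $\sigma/\sqrt p$ and changes the law of the data by $1/2$ in Kullback–Leibler divergence. By Assouad's lemma, every estimator has worst-case mean squared error at least of order $\sigma^2nr/p$.

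**Weak signals.** Theorem 1 has no signal condition, and its exponent $3/4$ is conjecturally the best possible for efficient estimators. When $p=r=1$, the model contains tensor PCA, where recovering a spike of norm $\sigma n^{3/4-c}$ is believed to be hard [HSS15, ZX18]. The same threshold divided by $\sqrt p$ is believed to govern completion [MX24]. We do not prove a hardness result.

**Comparison with earlier bounds.** The table is for bounded $\mu$ and $r$ and omits constants. In the first row, $b$ bounds the observations and the entries of $T^\star$.

| Method | Tensors covered | Frobenius error |
|---|---|---|
| Sum-of-squares [FR19] | Orthogonal components | $b\,n^{3/4}\log^3n/\sqrt p$ |
| Power iteration [XYZ21] | Tucker, bounded $\kappa$, strong signal | $\max\{\sigma,\lVert T^\star\rVert_\infty\}\sqrt{n\log n/p}$ |
| Gradient descent [CLPC22] | Nearly orthogonal components, bounded $\kappa$, strong signal | $\sigma\sqrt{n\log n/p}$ |
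| Theorem 1 | Tucker, any $\kappa$, any signal | $\sigma n^{3/4}\log^{1/4}n/\sqrt p$ |
| Theorem 2 | Tucker, any $\kappa$, strong signal | $\sigma\sqrt{n/p}$ |

The result of [FR19] also covers misspecified models, and that of [CLPC22] also controls individual entries. Our theorems address neither question.

**Scope.** The constant $c_0$ is small, and we have not optimized it. The theorems concern exact minimizers of (3).

## 3 Outline of the proof

We choose $c_0$ small, then $C_\lambda$ large, and then $C_{\rm sample}$ and $C_{\rm snr}$ large. We may assume that $n$ is large. Put

$$\ell=\log n,\quad \nu=\frac{\mu r}{n},\quad \epsilon=n^{-1/4},\quad \rho=\sigma\sqrt{n/p},\quad s=\sqrt p\,n^{3/4}\ell^{1/4},\quad \bar\tau=C_\lambda\sigma s=C_\lambda p\Lambda.$$

By (4), each quantity $\tilde O(\epsilon)$ below tends to zero, and

$$s\ge\mu r\ell^2,\qquad sn^{-3/2}\lessapprox p,\qquad \sqrt{p/n}\le p/\epsilon,\qquad p\rho/\epsilon\le\bar\tau\lessapprox p\rho/\epsilon. \tag{7}$$

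Let $\Pi_1=I\otimes P_2\otimes P_3$, and define $\Pi_2,\Pi_3$ similarly. As in [YZ16], we use the orthogonal projection

$$\mathcal P=\Pi_1+\Pi_2+\Pi_3-2\Pi.$$

It keeps the components that leave the subspaces $U_a$ in at most one mode. Define the *gap* of a tensor by $\gamma(X)=N(X)-N(\Pi X)$.

**Step 1: Penalized least squares.** For $\tau\in[\bar\tau/2,2\bar\tau]$, consider

$$X_\tau\in\operatorname*{argmin}_X\ \tfrac12\|\mathcal P_\Omega(X-M)\|_{\mathrm F}^2+\tau N(X). \tag{8}$$

Fix a $(\bar\tau/n)$-net $\mathcal G$ of this interval with at most $2n$ points. For $t\in\mathcal G$, define

$$T_t=\operatorname*{argmin}_X\ \tfrac p2\|X-T^\star\|_{\mathrm F}^2+tN(X),\qquad B=T^\star-T_t,\qquad W=pB/t\in\partial N(T_t).$$

These tensors are deterministic. By Lemma 3(a) below, $\Pi$ does not increase $N$, so all three lie in the range of $\Pi$. The same lemma gives $\|W\|\le3$.

For any tensor $G$ and projections $Q_2,Q_3$ of rank at most $r$, expanding in orthonormal bases gives

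$$\|(I\otimes Q_2\otimes Q_3)G\|_{\mathrm F}\le r\|G\|. \tag{9}$$

Consequently,

$$\|B\|\le6\bar\tau/p,\qquad \|B\|_{\mathrm F}\le6r\bar\tau/p. \tag{10}$$

Let $\mathcal S=\mathcal P_\Omega-pI$ and $Z=\mathcal P_\Omega E+\mathcal SB$. The entries of $Z$ are independent and centered. With $D=X_\tau-T_t$, the residual of (8) is

$$\mathcal P_\Omega(M-X_\tau)=pB+Z-\mathcal P_\Omega D\ \in\ \tau\,\partial N(X_\tau). \tag{11}$$

**Lemma 1.** *With probability $1-O(n^{-10})$, the following holds for all $\tau\in[\bar\tau/2,2\bar\tau]$ and all minimizers $X_\tau$. If $t\in\mathcal G$ is nearest to $\tau$, then*

$$\|\mathcal P_\Omega D\|_{\mathrm F}\lesssim\sqrt p\,r\rho,\qquad \gamma(X_\tau)\lessapprox\epsilon\rho,\qquad \|D\|_{\mathrm F}\lesssim r\rho,\qquad \|\mathcal P\mathcal SD\|_{\mathrm F}\lessapprox p\epsilon\rho.$$

**Step 2: Passing to the unsquared loss.** We view (3) as (8) with a data-dependent parameter, and show that the residual norm is of order $\sigma\sqrt{n^3p}$. This device appears in scaled regression [SZ12] and in matrix completion [YM22].

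**Lemma 2.** *With probability $1-O(n^{-10})$, every minimizer of (3) solves (8) with $\tau=\lambda\|R\|_{\mathrm F}\in[\bar\tau/2,2\bar\tau]$.*

**Proof of Theorem 1.** By Lemma 2, Lemma 1 applies to $X_\tau=\hat T$. We have $\hat T-T^\star=D-B$ and $\hat T-\Pi\hat T=D-\Pi D$. The three bounds follow from (10) and $\|D\|_{\mathrm F}\lesssim r\rho\le\Lambda$. ∎

### 3.1 Proof of Lemma 1

We first state three auxiliary lemmas, which are proved in the appendices. Given a second triple of subspaces $V_a$, the symbols $P'_a,\Pi',\Pi'_a,\mathcal P',\gamma'$ denote the corresponding objects.

**Lemma 3.** *The following statements are deterministic.*

*(a) Each $N_a$ is a norm with $N_a(X)\ge\|X_{(a)}\|_*$. Every subgradient of $N$ has spectral norm at most $3$. A map $A_1\otimes A_2\otimes A_3$ multiplies $N_a$ and $\|\cdot\|_\diamond$ by at most $\|A_1\|\|A_2\|\|A_3\|$.*

*(b) If $F_1,\dots,F_n$ are the slices of $A$ along one mode, then $\|A\|_\diamond^2\le\sum_i\|F_i\|^2$.*

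*(c) For any triple of subspaces,*

$$|\langle A,\mathcal P^\perp X\rangle|\le\|A\|_\diamond\,\gamma(X),\qquad \|\mathcal P^\perp X\|_{\mathrm F}\le\gamma(X).$$

*For any two triples and $a\ne b$, applying $I-P'_a$ in mode $a$ and $I-P_b$ in mode $b$ to $X$ gives a tensor of Frobenius norm at most $2\sqrt{\gamma(X)\gamma'(X)}$.*

**Enlarging the subspaces.** From now on,

$$V_a=U_a+\text{column space of }(\Pi_aZ)_{(a)}.$$

Then $\dim V_a\le r+r^2$, and $\mathcal PZ$ lies in the range of $\Pi'$. Since $U_a\subseteq V_a$, the projections $\Pi,\mathcal P,\Pi',\mathcal P'$ commute. Let $S$ be the tensor with entries $\mathbf 1\{(i,j,k)\in\Omega\}-p$.

**Lemma 4.** *With probability $1-O(n^{-10})$, the following hold for all $t\in\mathcal G$, with constants that do not depend on $C_\lambda$.*

*(a) $\|\mathcal P\mathcal S\mathcal P\|\le p\delta$, where $\delta=C\nu\sqrt{\ell/p}\le\epsilon$. Every fiber has at most $d=C(np+\ell)$ observed entries, and every slice has at most $2n^2p$. Moreover, $|\hat p/p-1|\le n^{-1/2}$ and $\|\mathcal P_\Omega E\|_{\mathrm F}/(\sigma\sqrt{n^3p})\in[0.9,1.1]$.*

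*(b) $\|S\|_\diamond\lesssim s$ and $\|Z\|_\diamond\lesssim\sigma s$.*

*(c) $\|(\Pi_aZ)_{(a)}\|\le2p\rho$, $\ \|\Pi Z\|_{\mathrm F}\lessapprox\sigma\sqrt p$, and $\max_i\|P'_ae_i\|_2^2\lessapprox1/n$.*

*(d) $\|\mathcal P'Z\|_{\mathrm F}\lessapprox p\rho$, $\ \|\mathcal P'\mathcal S\Pi'\|\lessapprox p\epsilon$, and $\|\mathcal P_\Omega\mathcal P'\|\lessapprox\sqrt p$.*

The rest of Section 3 takes place on this event.

**Lemma 5.** *Let $H=\mathcal PH$ and $X=\Pi'X$.*

*(a) $\|\mathcal P_\Omega H\|_\diamond\le2d\nu\|H\|_{\mathrm F}$.*

*(b) There is a tensor $Y$ supported on $\Omega$ such that*

$$\mathcal PY=pH,\qquad \|Y\|_{\mathrm F}\le2\sqrt p\,\|H\|_{\mathrm F},\qquad \|Y\|_\diamond\le C\big(p+\sqrt{p/n}\big)\|H\|_{\mathrm F}+\tilde O(s)\|H\|_\infty.$$

*(c) $\|X\|_\infty\lessapprox n^{-3/2}\|X\|_{\mathrm F}$, $\ \|\mathcal SX\|_\diamond\lessapprox p\|X\|_{\mathrm F}$, and $\|\mathcal P\mathcal SX\|_\infty\lessapprox p\|X\|_\infty$.*

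Write $\gamma=\gamma(X_\tau)$ and $\gamma'=\gamma'(X_\tau)$. Since $T_t=\Pi T_t$, we have $\mathcal P^\perp D=\mathcal P^\perp X_\tau$ and $(I-\Pi')D=(I-\Pi')X_\tau$.

**Part 1: the observed error and the first gap.** Let $x=\|\mathcal P_\Omega D\|_{\mathrm F}$. The subgradient inequalities at $X_\tau$ and at $T_t$ give

$$\tau\big(N(X_\tau)-N(T_t)\big)\le\langle tW+Z,D\rangle-x^2,$$

$$\langle W,D\rangle=\langle W,\Pi X_\tau-T_t\rangle\le N(\Pi X_\tau)-N(T_t).$$

Combining them and using Lemma 3(c), we get

$$x^2+\tau\gamma\le\langle H_0,D\rangle+\|Z\|_\diamond\gamma,\qquad H_0=\mathcal PZ+(t-\tau)W. \tag{12}$$

The tensor $H_0$ lies in the ranges of both $\mathcal P$ and $\Pi'$. Each $(\Pi_aZ)_{(a)}$ has rank at most $r^2$, so Lemma 4(c) and (9) give $\|H_0\|_{\mathrm F}\le6pr\rho+3r\bar\tau/n\le7pr\rho$.

Let $H$ be any tensor of Frobenius norm one in both ranges, and take $Y$ from Lemma 5(b). By Lemma 5(c) and (7),

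$$p\langle H,D\rangle=\langle Y,D\rangle-\langle Y,\mathcal P^\perp D\rangle\le2\sqrt p\,x+\big(C\sqrt{p/n}+\tilde O(p)\big)\gamma. \tag{13}$$

Apply this in the direction of $H_0$. Then (12) becomes

$$x^2+\tau\gamma\le14\sqrt p\,r\rho\,x+\big(Cr\sigma+\tilde O(p\rho)+C\sigma s\big)\gamma.$$

By (7), the coefficient of $\gamma$ on the right is at most $\tau/2$ when $C_\lambda$ is large. We now fix $C_\lambda$. It follows that

$$x\le14\sqrt p\,r\rho,\qquad \gamma\lesssim pr^2\rho^2/\tau\lessapprox\epsilon\rho.$$

Next apply (13) in the direction of $\mathcal P\Pi'D$, and use $\sqrt{p/n}\le p/\epsilon$. Since also $\|\mathcal P^\perp\Pi'D\|_{\mathrm F}\le\gamma$, we obtain

$$\|\Pi'D\|_{\mathrm F}\lessapprox\rho. \tag{14}$$

**Part 2: the second gap is much smaller.** Let $X=\Pi'D$, $D'=D-X$ and $x'=\|\mathcal P_\Omega D'\|_{\mathrm F}$. Apply the subgradient inequality from (11) to the point $\Pi'X_\tau=X_\tau-D'$. Both $B$ and $X$ are orthogonal to $D'$, so

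$$x'^2+\tau\gamma'\le\langle Z-\mathcal SX,D'\rangle. \tag{15}$$

Split $D'=D_1+D_2+D_3$, where

$$D_1=\mathcal PD',\qquad D_2=(\mathcal P'-\mathcal P)D',\qquad D_3=(I-\mathcal P')D'=(I-\mathcal P')X_\tau.$$

*The term $D_3$.* Lemmas 3(c), 4(b) and 5(c), together with (14), give

$$|\langle Z-\mathcal SX,D_3\rangle|\le\big(C\sigma s+\tilde O(p\rho)\big)\gamma'\le\tau\gamma'/2.$$

*The term $D_2$.* Decompose each mode as $U_a\oplus(V_a\ominus U_a)\oplus V_a^\perp$. Then $D_2$ consists of nine blocks of $X_\tau$. Each has one mode in $V_a^\perp$ and another in $V_b\ominus U_b\subseteq U_b^\perp$. Lemma 3(c) gives $\|D_2\|_{\mathrm F}\le6\sqrt{\gamma\gamma'}$. Hence, by Lemma 4(d),

$$|\langle Z-\mathcal SX,D_2\rangle|\lessapprox p\rho\sqrt{\gamma\gamma'}.$$

*The term $D_1$.* By the choice of the $V_a$, we have $\langle Z,D_1\rangle=\langle\mathcal PZ,D'\rangle=0$. Put $H=\mathcal P\mathcal SX/p$. Lemmas 4(d) and 5(c) give $\|H\|_{\mathrm F}\lessapprox\epsilon\rho$ and $\|H\|_\infty\lessapprox n^{-3/2}\rho$. The tensor $Y$ of Lemma 5(b) therefore satisfies $\|Y\|_{\mathrm F}\lessapprox\sqrt p\,\epsilon\rho$ and $\|Y\|_\diamond\lessapprox p\rho$. Bounding $\|\mathcal P_\Omega D_2\|_{\mathrm F}$ by Lemma 4(d), we get

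$$|\langle\mathcal SX,D_1\rangle|=|\langle Y,D'-D_2-D_3\rangle|\lessapprox\sqrt p\,\epsilon\rho\big(x'+\sqrt{p\gamma\gamma'}\big)+p\rho\gamma'.$$

Insert the three bounds in (15). The term $\tilde O(p\rho)\gamma'$ is at most $\tau\gamma'/4$, so

$$x'^2+\tau\gamma'/4\lessapprox\sqrt p\,\epsilon\rho\,x'+p\rho\sqrt{\gamma\gamma'}.$$

Young's inequality gives $\tau\gamma'\lessapprox p\epsilon^2\rho^2+p^2\rho^2\gamma/\tau\lessapprox p\epsilon^2\rho^2$. Thus

$$\gamma'\lessapprox\epsilon^3\rho. \tag{16}$$

**Part 3: from observed entries to all entries.** Write $\mathcal P^\perp D=(\mathcal P'-\mathcal P)D+D_3$. The first summand has Frobenius norm at most $\gamma$. For $H=\mathcal PH$ with $\|H\|_{\mathrm F}=1$, Lemmas 3(c), 4(d) and 5(a) give

$$|\langle\mathcal P_\Omega H,\mathcal P^\perp D\rangle|\le\|\mathcal P_\Omega\mathcal P'\|^2\gamma+2d\nu\gamma'\lessapprox p\epsilon\rho+(p+1/n)\epsilon^3\rho\lessapprox p\epsilon\rho.$$

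The last step uses $\epsilon^2/n\le p$. This is where the improvement (16) is needed. We conclude that $\|\mathcal P\mathcal P_\Omega\mathcal P^\perp D\|_{\mathrm F}\lessapprox p\epsilon\rho$. By Lemma 4(a),

$$\tfrac p2\|\mathcal PD\|_{\mathrm F}\le\|\mathcal P\mathcal P_\Omega\mathcal PD\|_{\mathrm F}\le\sqrt{2p}\,x+\tilde O(p\epsilon\rho)\lesssim pr\rho.$$

Hence $\|D\|_{\mathrm F}\le\|\mathcal PD\|_{\mathrm F}+\gamma\lesssim r\rho$. Finally, $\mathcal P\mathcal SD=\mathcal P\mathcal S\mathcal PD+\mathcal P\mathcal P_\Omega\mathcal P^\perp D$ has Frobenius norm $\tilde O(p\epsilon\rho)$. ∎

### 3.2 Proof of Lemma 2

Let $\hat\theta=\|R\|_{\mathrm F}$ and $\bar\theta=\sigma\sqrt{n^3p}$, so that $\lambda\bar\theta=\bar\tau$. By optimality in (3), there is a tensor $g$ supported on $\Omega$ with

$$\|g\|_{\mathrm F}\le1,\qquad R=\hat\theta g,\qquad g/\lambda\in\partial N(\hat T).$$

For $\theta\in\{\bar\theta/2,2\bar\theta\}$, write the residual of $X_{\lambda\theta}$ as $\theta u$. Then $u/\lambda\in\partial N(X_{\lambda\theta})$ and $\theta u=\mathcal P_\Omega(E+B-D)$. By (4), (10) and Lemma 1,

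$$\|\mathcal P_\Omega B\|_{\mathrm F}+\|\mathcal P_\Omega D\|_{\mathrm F}\le\sqrt{2p}\,\|B\|_{\mathrm F}+14\sqrt p\,r\rho\le0.2\,\bar\theta.$$

Lemma 4(a) now gives $\theta\|u\|_{\mathrm F}\in[0.7\,\bar\theta,1.3\,\bar\theta]$. Monotonicity of $\partial N$ and the identity $\hat\theta\|g\|_{\mathrm F}^2=\hat\theta$ imply

$$0\le\langle g-u,\hat T-X_{\lambda\theta}\rangle=\langle g-u,\theta u-\hat\theta g\rangle\le\big(\|u\|_{\mathrm F}-1\big)\big(\hat\theta-\theta\|u\|_{\mathrm F}\big).$$

At $\theta=\bar\theta/2$ the first factor is positive, so $\hat\theta\ge0.7\,\bar\theta$. At $\theta=2\bar\theta$ it is negative, so $\hat\theta\le1.3\,\bar\theta$. Finally, $R\in\lambda\hat\theta\,\partial N(\hat T)$ is the optimality condition for (8) at $\tau=\lambda\hat\theta$. ∎

### 3.3 Proof of Theorem 2

Take $\tau=\lambda\|R\|_{\mathrm F}\asymp p\Lambda$ and $X_\tau=\hat T$. Lemma 3(a) gives $\|R\|\le3\tau$.

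**Arbitrary signal.** The matrix $\hat T_{(a)}$ is within Frobenius distance $\|D\|_{\mathrm F}<\tau/\hat p$ of a matrix of rank at most $r_a$. Therefore

$$\operatorname{rank}\hat P_a\le r_a,\qquad \|\hat P_a^\perp\hat T_{(a)}\|_{\mathrm F}\le\sqrt r\,\tau/\hat p+\|D\|_{\mathrm F}.$$

By (9), $\|\hat\Pi R\|_{\mathrm F}\le3r\tau$. Together with Theorem 1, these bounds prove the first claim.

Now assume the signal condition. Then $\|\hat T-T^\star\|_{\mathrm F}\le\sigma_{\min}/2$. The top $r_a$ singular values of $\hat T_{(a)}$ are thus at least $\sigma_{\min}/2\ge\tau/\hat p$, and $\operatorname{rank}\hat P_a=r_a$.

**The estimated subspaces.** We treat the first mode and identify tensors with their first unfoldings. Let $\hat P_1\hat T=\hat U\Sigma Q^\top$ be a compact singular value decomposition, and put $\Gamma=P_2\otimes P_3$. We claim that

$$\beta:=\|P_1^\perp\hat U\Sigma\|_{\mathrm F}=\|P_1^\perp DQ\|_{\mathrm F}\lesssim\sqrt r\,\rho. \tag{17}$$

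For skew-symmetric $A$ and real $h$, Lemma 3(a) gives $N(e^{hA}\hat T)=N(\hat T)$. Hence $\langle R,e^{hA}\hat T-\hat T\rangle\le0$ for all $h$, which forces $\langle R,A\hat T\rangle=0$. In other words, $R\hat T^\top=\hat TR^\top$.

Multiply this identity by $P_1^\perp$ on the left and by $\hat U\Sigma^{-1}$ on the right. Since $P_1^\perp\hat T=P_1^\perp D$ and $\Gamma^\perp Q=\Gamma^\perp D^\top\hat U\Sigma^{-1}$, we find

$$P_1^\perp R\,\Gamma Q=P_1^\perp\big(DR^\top-R\,\Gamma^\perp D^\top\big)\hat U\Sigma^{-1}. \tag{18}$$

To bound the right side, let $g$ be a unit vector. The matrix $(\mathcal PD)(g,\cdot,\cdot)$ vanishes on $U_2^\perp\times U_3^\perp$, so its rank is at most $2r$. Lemma 3(b) gives $\|g\otimes F\|_\diamond\le\|F\|$ for every matrix $F$. By Lemma 3(c), it follows that $\|(\mathcal P^\perp D)(g,\cdot,\cdot)\|_*\le\gamma$.

Let $A$ be a matrix of rank at most $r$, with singular value decomposition $\sum_l\alpha_lf_lg_l^\top$. Then

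$$|\langle R,AD\rangle|\le3\tau\sum_l\alpha_l\|D(g_l,\cdot,\cdot)\|_*\le3\tau\sqrt{2r}\,\|A\|_{\mathrm F}\big(\|D\|_{\mathrm F}+\gamma\big).$$

Replacing $D$ by $D\Gamma^\perp$ at most doubles each nuclear norm in this sum.

Pair (18) with a matrix $F$ of Frobenius norm one. The right side becomes $\langle R,A^\top D\rangle-\langle R,AD\Gamma^\perp\rangle$, where $A=P_1^\perp F\Sigma^{-1}\hat U^\top$ and $\|A\|_{\mathrm F}\le2/\sigma_{\min}$. Therefore

$$\|P_1^\perp R\,\Gamma Q\|_{\mathrm F}\lesssim\tau r^{3/2}\rho/\sigma_{\min}\lesssim p\sqrt r\,\rho.$$

By (11), $P_1^\perp R=P_1^\perp(Z-\mathcal SD-pD)$. Lemma 4(c) gives $\|Z\Gamma Q\|_{\mathrm F}\le2p\sqrt r\,\rho$, and Lemma 1 gives $\|(\mathcal SD)\Gamma\|_{\mathrm F}\lessapprox p\epsilon\rho$. Hence $\|P_1^\perp D\Gamma Q\|_{\mathrm F}\lesssim\sqrt r\,\rho$. Since $\|P_1^\perp D\Gamma^\perp\|_{\mathrm F}\le\gamma$, this proves (17).

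The projections $\hat P_1$ and $P_1$ have equal rank, so $\|\hat P_1-P_1\|=\|P_1^\perp\hat U\|\le2\beta/\sigma_{\min}$. We also have

$$\hat P_1^\perp T^\star=\hat P_1^\perp P_1(T^\star-\hat P_1\hat T)-\hat P_1^\perp P_1^\perp\hat P_1\hat T.$$

By the Eckart–Young theorem, $\|T^\star-\hat P_1\hat T\|_{\mathrm F}\le2\|T^\star-\hat T\|_{\mathrm F}\le\sigma_{\min}$. So $\|\hat P_1^\perp T^\star\|_{\mathrm F}\le3\beta$. The same argument in the other two modes yields

$$\|(I-\hat\Pi)T^\star\|_{\mathrm F}\lesssim\sqrt r\,\rho,\qquad \omega:=\max_a\|\hat P_a-P_a\|\lesssim\sqrt r\,\rho/\sigma_{\min}. \tag{19}$$

**Removing the bias.** Let $J=\hat T-T^\star+R/p$. By (11), the bias $B$ cancels and $J=(Z-\mathcal SD)/p$. We have

$$T^{\rm d}-T^\star=(\hat\Pi-I)T^\star+\Pi J+(\hat\Pi-\Pi)J+(1/\hat p-1/p)\hat\Pi R.$$

The first term is bounded in (19). The second has norm $\tilde O(\epsilon\rho)$ by Lemmas 1 and 4(c). The fourth has norm $O(n^{-1/2}r\Lambda)=\tilde O(\epsilon\rho)$.

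For the third term, write $\hat\Pi-\Pi$ as a telescoping sum of three terms. Each has $\hat P_a-P_a$ in one mode and projections of rank at most $r$ in the other two. By (9) and (19),

$$\|(\hat\Pi-\Pi)J\|_{\mathrm F}\le3\omega r\|J\|\le3\omega r\big(\|\hat T-T^\star\|+3\tau/p\big)\lesssim\omega r\Lambda\lesssim\sqrt r\,\rho.$$

This proves (6). ∎

## 4 Prior art

**Convex tensor completion.** Yuan and Zhang [YZ16] proved exact recovery for the tensor nuclear norm, which is NP-hard to compute. Lemma 3(c) is a version of their subgradient inequality, which [FR19] carried over to sum-of-squares norms at orthogonal tensors. Barak and Moitra [BM16] reached sample size $n^{3/2}$ in polynomial time, with an error that does not vanish with the noise. Potechin and Steurer [PS17] proved exact recovery for orthogonal components, and noted robustness to inverse polynomial noise. Kivva and Potechin [KP20] treated random overcomplete tensors.

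Several of our tools come from this literature. The exchange of indices behind (20) below is used in [BM16, HSS15, PS17]. Testing a random tensor against vectors with small entries, as in Lemma 6, follows the idea of incoherent tensor norms [YZ17]. The tensor $Y$ in Lemma 5 is the least-squares certificate of [CR09].

**Nonconvex tensor completion.** Besides [XYZ21, CLPC22], guarantees are known for scaled gradient descent [TMPTC22] and Riemannian gradient descent [WCW23]. The supplement of [WCW23] gives entrywise bounds for noisy Tucker tensors. The sample sizes in these works depend on the condition number. For fully observed tensors, optimal estimation at arbitrary condition number is treated in [ZC23].

**Square-root losses and debiasing.** Using an unsquared loss to remove $\sigma$ from the regularization parameter is due to [BCW11]. It was studied for matrix completion in [Klo14, YM22]. Adding a rescaled residual and then projecting, as in (5), is a familiar debiasing step for matrices [CFMY19] and tensors [MX24].

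## 5 Discussions

Convex relaxation, followed by one debiasing step, attains the minimax rate for noisy tensor completion without any restriction on the condition number. Three questions remain.

- *Entrywise error.* One enlargement of the subspaces reduced our bound on the gap by a factor of about $\sqrt n$. Repeating it might control individual entries, but this would require incoherence of the later subspaces.
- *Larger ranks.* We do not know whether $\mu r\le n^{c_0}$ can be dropped, or whether the factor $r^2$ in the sample size and the factor $r$ in the signal condition can be reduced.
- *Other shapes.* It would be useful to extend the analysis to unequal dimensions and to higher orders.

## A Proof of Lemma 3

**(a)** Without its last constraint, (2) is the usual program for $\|X_{(1)}\|_*$. The feasible triples $(X,\Phi,\Psi)$ form a closed convex cone that is invariant under $X\mapsto-X$. The pair $(X_{(1)}X_{(1)}^\top,I)$ is always feasible. Hence $N_1$ is a norm that dominates $\|X_{(1)}\|_*$, and the minimum is attained.

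Rescaling $(\Phi,\Psi)$ to $(c\Phi,\Psi/c)$ shows that $N_1(X)\le\sqrt{\operatorname{tr}\Phi\,\operatorname{tr}\Psi}$ for every feasible pair. For $x\otimes y\otimes z$ with unit factors, the pair $(xx^\top,yy^\top\otimes zz^\top)$ is feasible. So $N(x\otimes y\otimes z)\le3$, which bounds the subgradients.

The last constraint in (2) says that $(y\otimes z)^\top\Psi(y'\otimes z')$ is symmetric in $z$ and $z'$. Therefore

$$\big(A_1\Phi A_1^\top,\ (A_2\otimes A_3)\Psi(A_2\otimes A_3)^\top\big)$$

is feasible for $(A_1\otimes A_2\otimes A_3)X$. This proves the last claim for $N_1$. The rest follows by symmetry and duality.

**(b)** Let the $F_i$ be the slices along the first mode. Define $K_i:G\mapsto F_iG^\top F_i$, a symmetric operator on $n\times n$ matrices with $\|K_i\|\le\|F_i\|^2$. Write an optimal block matrix in (2) as the Gram matrix of vectors $\xi_i$ and $\eta_{jk}$. Then

$$\langle A,X\rangle=\sum_i\Big\langle\xi_i,\sum_{j,k}A_{ijk}\eta_{jk}\Big\rangle.$$

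Exchanging $k$ and $k'$ by the constraint on $\Psi$ gives

$$\sum_i\Big\|\sum_{j,k}A_{ijk}\eta_{jk}\Big\|_2^2=\sum_{i,j,k,j',k'}A_{ijk'}A_{ij'k}\Psi_{jk,j'k'}=\Big\langle\Psi,\sum_iK_i\Big\rangle.$$

By the Cauchy–Schwarz inequality, the dual norm $N_1^*$ satisfies

$$N_1^*(A)^2\le\Big\|\sum_iK_i\Big\|\le\sum_i\|F_i\|^2. \tag{20}$$

For $a=2,3$, part (a) gives $N_a^*(A)\le\|A_{(a)}\|$. This unfolding is a concatenation of the $F_i$ or of their transposes, so its squared norm is also at most $\sum_i\|F_i\|^2$.

**(c)** Let $\gamma_a=N_a(X)-N_a(\Pi X)\ge0$, and let $(\Phi,\Psi)$ be optimal for $N_1(X)$. Projecting this pair as in (a) gives

$$2\gamma_1\ge\operatorname{tr}(P_1^\perp\Phi)+\operatorname{tr}\big((I-P_2\otimes P_3)\Psi\big)\ge\operatorname{tr}(P_1^\perp\Phi)+\operatorname{tr}\big((P_2^\perp\otimes I)\Psi\big). \tag{21}$$

Hence $N_1\big((P_1^\perp\otimes P_2^\perp\otimes I)X\big)\le\gamma_1$. The analogous bound holds after any permutation of the modes. Now

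$$\mathcal P^\perp=P_1^\perp\otimes P_2^\perp\otimes I+P_1\otimes P_2^\perp\otimes P_3^\perp+P_1^\perp\otimes P_2\otimes P_3^\perp.$$

Applied to $X$, the $a$-th summand has $N_a$-norm at most $\gamma_a$. Summing over $a$ proves the first two bounds.

For the last bound, apply (21) to both triples with the same pair $(\Phi,\Psi)$. This gives

$$N_1\big(((I-P'_1)\otimes P_2^\perp\otimes I)X\big)^2\le\operatorname{tr}\big((I-P'_1)\Phi\big)\operatorname{tr}\big((P_2^\perp\otimes I)\Psi\big)\le4\gamma'(X)\gamma(X).$$

The other pairs of modes are symmetric. ∎

## B Proof of Lemma 4

We use the matrix Bernstein inequality [Tro12]. Let $G_i$ be independent centered $d_1\times d_2$ matrices of norm at most $L$. Let $w$ bound both $\|\sum_i\mathbb EG_iG_i^\top\|$ and $\|\sum_i\mathbb EG_i^\top G_i\|$. Then

$$\mathbb P\Big(\Big\|\sum_iG_i\Big\|\ge u\Big)\le(d_1+d_2)\exp\Big(-\frac{u^2}{2w+2Lu/3}\Big).$$

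**Lemma 6.** *Let $A$ have independent centered entries bounded by $b$. Suppose that the variances along each fiber sum to at most $v$, and that $b^2\ell^3\lesssim v\sqrt n$. Then with probability $1-O(n^{-20})$,*

$$\|A\|_\diamond^2\lesssim v\sqrt{n\ell},\qquad \|A(\cdot,y,z)\|_2\lesssim n\sqrt v\,\|y\|_\infty\|z\|_\infty\quad\text{for all }y,z.$$

*The second bound also holds in the other two modes.*

*Proof.* Use $F_i$ and $K_i$ from (20). The operator $\sum_i\mathbb EK_i$ is diagonal, with entries $\sum_i\mathbb EA_{ijk}^2\le v$.

The operator $K_i^2$ maps $G$ to $F_iF_i^\top GF_i^\top F_i$. Its entry at $(jk,j'k')$ is $\sum_{l,h}A_{ijl}A_{ij'l}A_{ihk}A_{ihk'}$. This has mean zero unless $j=j'$ and $k=k'$, in which case the mean is at most $v^2+b^2\,\mathbb EA_{ijk}^2$. Therefore $\|\sum_i\mathbb EK_i^2\|\le nv^2+b^2v$.

By matrix Bernstein, $\|K_i\|\le\|F_i\|^2\le L:=C(v\ell+b^2\ell^2)$ except with probability $n^{-100}$. Replace $K_i$ by zero when this fails. The replacement does not increase $\mathbb EK_i^2$. Since $\|K_i\|\le n^2b^2$ always, it changes $\sum_i\mathbb EK_i$ by at most $b^2$. A second application of matrix Bernstein gives

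$$\Big\|\sum_iK_i\Big\|\lesssim v+b^2+\sqrt{(nv^2+b^2v)\ell}+L\ell\lesssim v\sqrt{n\ell}.$$

Applying (20) in each mode proves the first bound.

For the second, let $q(A)$ be the maximum of $A(x,y,z)$ over unit $x$ and $y,z\in\{\pm1\}^n$. By convexity it suffices to bound $q(A)$. Let $A'$ be an independent copy of $A$. Each fixed $A'(x,y,z)$ has variance at most $nv$. Chebyshev's inequality at the maximizer for $A$ gives

$$\mathbb P\big(q(A)>u+2\sqrt{nv}\big)\le\tfrac43\,\mathbb P\big(q(A-A')>u\big).$$

By Bernstein's inequality, all slices of $A-A'$ have squared Frobenius norm $O(nv)$ with probability $1-O(n^{-20})$. Condition on the absolute values of the entries of $A-A'$. Their signs are independent and uniform, so each $(A-A')(x,y,z)$ is sub-Gaussian with variance proxy $O(nv)$. Take a union bound over the $4^n$ pairs $(y,z)$ and a $1/2$-net of the sphere with at most $5^n$ points. This gives $q(A-A')\lesssim n\sqrt v$, except with probability $e^{-n}$. ∎

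We now prove Lemma 4.

**Reduction to bounded noise.** Choose $b_0=C\sigma\sqrt\ell$ so that $\mathbb E\big[E_{ijk}^2\mathbf 1\{|E_{ijk}|>b_0\}\big]\le\sigma^2n^{-40}$. For each entry, let $\mathcal A$ be the union of $\{|E_{ijk}|>b_0\}$ and an independent event of probability $n^{-20}$. On $\mathcal A$, replace $E_{ijk}$ by $\mathbb E[E_{ijk}\mid\mathcal A]$. The new variable is centered, is bounded by $2b_0$, and has variance in $[0.9\sigma^2,\sigma^2]$. With probability $1-O(n^{-17})$ no entry changes.

We work with the modified noise. Each claim below fails with probability $O(n^{-15})$ for a fixed $t$, which permits a union bound over $\mathcal G$.

**(a)** We have $\|\mathcal P(e_i\otimes e_j\otimes e_k)\|_{\mathrm F}^2\le3\nu^2$. So $\mathcal P\mathcal S\mathcal P$ is a sum of independent centered operators with $L=3\nu^2$ and $w=3\nu^2p$. Matrix Bernstein and (4) give the first claim. The others follow from the scalar Bernstein inequality.

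**(b)** Since $B=\Pi B$, every fiber of $B$ has Euclidean norm at most

$$\nu\|B\|\le6\nu\bar\tau/p\le\sigma\sqrt n,$$

by (4) and (10). Each fiber lies in one of the $U_a$, so $\|B\|_\infty\le\sigma\sqrt{\mu r}$. Lemma 6 therefore applies to $Z$ with $v=2np\sigma^2$ and $b=C\sigma\sqrt{\mu r\ell}$. It applies to $S$ with $v=np$ and $b=1$. This proves (b).

**(c)** Identify each $U_a$ with a matrix of orthonormal columns, and let $G=Z_{(1)}(U_2\otimes U_3)$. This matrix has the same column space and norm as $(\Pi_1Z)_{(1)}$. Its rows are independent, and it has at most $r^2$ columns.

An entry of $G$ is a sum of independent centered terms bounded by $\nu b$, with total variance at most $\nu^2nv$. An entry of $U_1^\top G$ is such a sum with total variance at most $\nu^3n^2v$. By Bernstein's inequality, all these entries are $\tilde O(\sigma\sqrt p)$ except with probability $n^{-100}$. In particular, $\|\Pi Z\|_{\mathrm F}=\|U_1^\top G\|_{\mathrm F}\lessapprox\sigma\sqrt p$.

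The matrix $\mathbb EZ_{(1)}^\top Z_{(1)}$ is diagonal with entries between $0.9\,np\sigma^2$ and $2np\sigma^2$. The eigenvalues of $\mathbb EG^\top G$ lie in the same interval. Each entry of $G^\top G$ is a sum of $n$ independent products. Clip these products at $\tilde O(p\sigma^2)$. This changes their means by at most $n^{-100}\cdot n^4b^2$, which is negligible. Hoeffding's inequality then gives

$$\|G^\top G-\mathbb EG^\top G\|\lessapprox\sqrt n\,p\sigma^2.$$

Since $p\rho=\sigma\sqrt{np}$, all singular values of $G$ lie in $[p\rho/2,2p\rho]$.

It follows that $P_1^\perp G$ has smallest singular value at least $p\rho/3$ and rows of norm $\tilde O(\sigma\sqrt p)$. The projection onto its column space $V_1\ominus U_1$ thus has diagonal entries $\tilde O(1/n)$. The other modes are symmetric.

**(d)** By (c), unit vectors in $V_a$ have entries $\tilde O(n^{-1/2})$. The second bound of Lemma 6 is uniform in $y$ and $z$, so the dependence of $V_a$ on the data does no harm. For unit $y\in V_2$ and $z\in V_3$, it gives $\|Z(\cdot,y,z)\|_2\lessapprox p\rho$. Summing over orthonormal bases bounds $\Pi'_1Z$, and the same argument in the other modes bounds $\mathcal P'Z$.

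Now let $x'\otimes y'\otimes z'$ have unit factors in $V_1,V_2,V_3$, and write $\circ$ for the entrywise product. Lemma 6 gives

$$\big\|[\mathcal S(x'\otimes y'\otimes z')](\cdot,y,z)\big\|_2=\|x'\circ S(\cdot,y'\circ y,z'\circ z)\|_2\lessapprox n^{-1/2}\cdot n\sqrt{np}\cdot n^{-2}\le p\epsilon.$$

Summing over bases and modes bounds $\mathcal P'\mathcal S\Pi'$.

Finally, suppose $H=\Pi'_1H$ has slices $H_i$. Then $|H_{ijk}|\lessapprox\|H_i\|_{\mathrm F}/n$. Each slice has at most $2n^2p$ observed entries, so $\|\mathcal P_\Omega H\|_{\mathrm F}\lessapprox\sqrt p\,\|H\|_{\mathrm F}$. Every tensor in the range of $\mathcal P'$ is an orthogonal sum of three such tensors, one for each mode. ∎

## C Proof of Lemma 5

**(a)** If $H=\Pi_1H$, then $|H_{ijk}|\le\nu\|H_i\|_{\mathrm F}$. The slice $(\mathcal P_\Omega H)_i$ has at most $d$ nonzero entries in each row and column, so its operator norm is at most $d\nu\|H_i\|_{\mathrm F}$. Lemma 3(b) gives $\|\mathcal P_\Omega H\|_\diamond\le d\nu\|H\|_{\mathrm F}$. A general $H=\mathcal PH$ is an orthogonal sum of three such tensors, which costs a factor $\sqrt3$.

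**(b)** Lemma 3(a), applied to diagonal matrices, and Lemma 4(b) give

$$\|\mathcal S(x\otimes y\otimes z)\|_\diamond\lesssim s\,\|x\|_\infty\|y\|_\infty\|z\|_\infty. \tag{22}$$

In orthonormal bases of the $U_a$,

$$\Pi_1H=\sum_{y,z}H(\cdot,y,z)\otimes y\otimes z,\qquad \Pi H=\sum_{x,y,z}H(x,y,z)\,x\otimes y\otimes z.$$

The basis vectors have entries at most $\sqrt\nu$. Also $\|H(\cdot,y,z)\|_\infty\le n\|H\|_\infty$ and $|H(x,y,z)|\le n^{3/2}\|H\|_\infty$. Since $H=\sum_a\Pi_aH-2\Pi H$, (22) gives $\|\mathcal SH\|_\diamond\lessapprox s\|H\|_\infty$.

Let $\tilde H=p(\mathcal P\mathcal P_\Omega\mathcal P)^{-1}H$, with the inverse taken on the range of $\mathcal P$, and set $Y=\mathcal P_\Omega\tilde H$. Then $\mathcal PY=pH$. By Lemma 4(a),

$$\|\tilde H-H\|_{\mathrm F}\le2\delta\|H\|_{\mathrm F},\qquad \|Y\|_{\mathrm F}^2=p\langle\tilde H,H\rangle\le2p\|H\|_{\mathrm F}^2.$$

Write $Y=pH+\mathcal SH+\mathcal P_\Omega(\tilde H-H)$. Part (a) and the inequality $\|H\|_\diamond\le\|H\|_{\mathrm F}$ give

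$$\|Y\|_\diamond\le(p+4d\nu\delta)\|H\|_{\mathrm F}+\tilde O(s)\|H\|_\infty.$$

By (4), $\mu r\delta\le1$ and $p\ge\nu^2\ell^4\sqrt n$. Hence $d\nu\delta\lesssim p\mu r\delta+\nu^2\ell^{3/2}/\sqrt p\le p+\sqrt{p/n}$, as required.

**(c)** The first bound follows from Lemma 4(c). For the second, expand $X$ in orthonormal bases of the $V_a$, apply (22), and use $sn^{-3/2}\lessapprox p$.

For the third, the entries of $\Pi_1$, viewed as a matrix, are at most $\nu^2$ and vanish between different slices. The entries of $\Pi$ are at most $\nu^3$. By Lemma 4(a), the absolute entries of $S$ sum to at most $3n^2p$ on each slice. Therefore

$$\|\mathcal P\mathcal SX\|_\infty\lesssim(\nu^2n^2+\nu^3n^3)\,p\,\|X\|_\infty\lessapprox p\|X\|_\infty.\qquad∎$$
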